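\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pI}{{\partial\mathcal{I}}}
\newcommand{\txi}{{\widetilde{\xi}}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}

\title{A Short Proof of the Detailed Fluctuation Theorem\\
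for Heat Fluxes in Harmonic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract.}
Damak, Hammami and Pillet stated a local and a global fluctuation theorem for
the vector of heat fluxes in a stationary harmonic network coupled to Langevin
reservoirs. We give a short, self-contained proof, based on completing one square
and pinning the two endpoints of the trajectory. It yields a full large
deviation principle under controllability alone. The lower bounds and the
fluctuation relations of both theorems follow as originally stated. Their upper
bound needs a correction. We show that it fails for a network of two oscillators,
determine exactly when it holds, and prove that it always holds, with the
original rate function, for fluctuations that respect the conservation laws.\par}

\section{Introduction}

A {\sl fluctuation relation} (FR) compares the probability of an atypical current
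with that of the opposite current. In the formulation of Gallavotti and
Cohen~\cite{GC} it is a symmetry of the rate function in a large deviation
principle (LDP); see~\cite{CJPS} for a recent account. On a non-compact phase
space, the energy stored at time $0$ or at time $t$ can be of order $t$ at a
merely exponential cost. This may destroy the symmetry~\cite{Fa,ZC,PRV}. It may
also make the limiting cumulant generating function non-steep, in which case the
G\"artner--Ellis theorem gives only part of the lower bound.

For harmonic networks these effects can be computed. Generating functions of the
heat flow between two reservoirs were obtained in~\cite{SD,KSD}. Jak\v si\'c,
Pillet and Shirikyan~\cite{JPS} proved global LDPs for entropy production by
means of Riccati equations. Damak, Hammami and Pillet~\cite{DHP} extended this
method to the vector $\Phi(t)$ of the heats supplied by all the reservoirs. Their
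main results are a local and a global fluctuation theorem
\cite[Theorems~3.4 and~3.5]{DHP} for $\Pi\Phi(t)$, the component of $\Phi(t)$
orthogonal to the space $\cL$ of conservation laws.\footnote{Statements and
numbers quoted from~\cite{DHP} are those of the arXiv version.} Later works on
linear diffusions~\cite{BT}, Gauss--Markov chains~\cite{ZS} and non-degenerate
diffusions~\cite{Ge} deal with scalar observables, and we know of no other
treatment of these two theorems. Our results are the following.

\begin{itemize}
\item The flux $\Phi(t)/t$ and the rescaled endpoints of the trajectory satisfy a
full joint LDP, assuming only controllability. Once the endpoints are pinned, the
cumulant generating function is steep, and the usual tilting argument applies.

\item The lower bounds and the FRs of both theorems of~\cite{DHP} follow in a few
lines, with the original hypotheses and rate function.

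\item The upper bound of these theorems is false as printed. We prove it in
exactly the cases where it is true. We also prove it in all cases, with the same
rate function, for trajectories on which the $\cL$-component of $\Phi(t)/t$ is
small.
\end{itemize}

The algebraic part of the proof rests on the single identity~\eqref{square}. We do
not need the Hamiltonian matrix and its spectral theory, the contour integrals,
the Riccati theory of~\cite{LR}, the derivative formulas for the maximal solution,
the Schur complement analysis of the prefactor, or the study of exposed points,
all of which enter the argument of~\cite{DHP}. No result of~\cite{DHP}
or~\cite{JPS} is used. Apart from elementary analysis and It\^o's formula, we rely
on Girsanov's theorem with Novikov's criterion and on one textbook lemma about
exponential tightness.

Several ideas are borrowed. The variational construction of Riccati solutions and
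the formula~\eqref{gap} are classical in control theory~\cite{Wi,Ya}. The change
of drift behind Proposition~\ref{kernel} is that of~\cite{JPS,DHP}, where the
endpoints are integrated out at once. Our arguments for the steepness of $g$ and
the boundedness of $\cS$ are shortened versions of those in~\cite{DHP}. Bercu and
Richou~\cite{BR} adjoined the rescaled final position in order to avoid
non-steepness for the scalar Ornstein--Uhlenbeck process. They tilt that
variable, whereas we pin it.

Section~\ref{model} describes the model and Section~\ref{results} states the
results. Section~\ref{example} contains the counterexample, which is not used
elsewhere. The proofs are in Section~\ref{proofs}.

\section{The model}\label{model}

\subsection{Setup}

Let $\cI$ be a finite set of oscillators with Hamiltonian
$\frac12|p|^2+\frac12|\kappa q|^2$, where $\kappa$ is invertible. Each oscillator
$i$ in a subset $\pI\subset\cI$ is coupled to a reservoir with temperature
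$\vartheta_i>0$ and friction $\gamma_i>0$. Put $\Gamma=\R^\cI\oplus\R^\cI$ and
$\Xi=\R^\pI$.

\begin{quote}
{\bf Notations and conventions.} Inner products are written $x\cdot y$ on $\Gamma$
and $\langle\xi,\varphi\rangle$ on $\Xi$. A vector $\xi\in\Xi$ also denotes the
corresponding diagonal matrix, and a scalar also denotes that multiple of the
identity. We set $\beta=\vartheta^{-1}$ and $\one=(1,\dots,1)\in\Xi$. Inequalities
and concavity for matrices refer to their quadratic forms. A matrix is
{\sl stable} if its eigenvalues have negative real parts. The interior and closure
of a set $F\subset\cL^\perp$, relative to $\cL^\perp$, are $\dot F$ and $\bar F$.
\end{quote}

Let $\iota:\Xi\to\R^\cI$ map $u$ to $(\sqrt{2\gamma_i}\,u_i)_{i\in\pI}\oplus0$, and
let $w$ be a standard Wiener process in $\Xi$. The state $x=(p,\kappa q)$ obeys
\[
\dd x=Ax\,\dd t+Q\,\dd w,\qquad
A=\begin{bmatrix}-\frac12\iota\iota^*&-\kappa^*\\ \kappa&0\end{bmatrix},\qquad
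Q=\begin{bmatrix}\iota\\0\end{bmatrix}\vartheta^{1/2}.
\]
Write $B=QQ^*$ and let $\theta$ be the reflection $p\mapsto-p$ of $\Gamma$. Then
\begin{equation}\label{structure}
A+A^*=-Q\beta Q^*,\qquad\theta A\theta=A^*,\qquad\theta Q=-Q.
\end{equation}
Our standing hypothesis is controllability:
\begin{quote}
{\bf (C)} The ranges of the matrices $A^nQ$, $n\ge0$, span $\Gamma$.
\end{quote}
By {\bf (C)}, no eigenvector of $A^*$ is annihilated by $Q^*$, so $A$ is stable by
the first relation in~\eqref{structure}. Condition {\bf (C)} is unchanged if $A$
is replaced by any $D=A+QK$, and it implies
$\int_0^t\e^{sD}B\e^{sD^*}\dd s>0$ for $t>0$. The invariant measure $\mu$ is the
centered Gaussian with covariance $M=\int_0^\infty\e^{sA}B\e^{sA^*}\dd s$. We write
$\PP_\mu$ and $\EE_\mu$ for the stationary law and its expectation.

\subsection{Heat fluxes and entropy production}

The heat supplied by the $i$th reservoir is the It\^o integral
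\[
\Phi_i(t)=\int_0^t(2\gamma_i\vartheta_i)^{1/2}p_i\,\dd w_i
+\int_0^t\gamma_i(\vartheta_i-p_i^2)\,\dd s .
\]
Equivalently, for $\xi\in\Xi$,
\begin{equation}\label{heat}
\dd\langle\xi,\Phi\rangle=\langle\xi Q^*x,\dd w\rangle
+\tfrac12\big(\tr(Q\xi Q^*)-\langle Q^*x,\xi\beta Q^*x\rangle\big)\dd t .
\end{equation}
The entropy production is $-\langle\beta,\Phi(t)\rangle$. Its mean rate is assumed
positive in~\cite{DHP}; we shall not need this.

\section{Main results}\label{results}

\subsection{The limiting cumulant generating function}

We first recall the definitions of~\cite{DHP}. Let $\Omega=\frac12(A-A^*)$. For
$\xi\in\Xi$, let $\txi$ multiply $p_i$ by $\xi_i$ for $i\in\pI$ and annihilate the
other coordinates of $\Gamma$, so that $\txi Q=Q\xi$. The Hermitian matrix
\[
E_\xi(\omega)=Q^*(A^*-\ii\omega)^{-1}[\Omega,\txi](A+\ii\omega)^{-1}Q
\]
is linear in $\xi$, smooth in $\omega\in\R$, and $O(\omega^{-2})$ at
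infinity.\footnote{By~\eqref{symbol}, any symmetric $\txi$ with $\txi Q=Q\xi$
gives the same $E_\xi$.} Set
\begin{gather*}
\cD=\{\xi\,|\,E_\xi(\omega)<1\text{ for all }\omega\},\qquad
\cL=\{\xi\,|\,E_\xi\equiv0\},\qquad
\cD_0=\{\xi\,|\,0<\xi<\beta\},\\
g(\xi)=-\int_{\R}\log\det(1-E_\xi(\omega))\,\frac{\dd\omega}{4\pi}
\qquad(\xi\in\cD).
\end{gather*}
By linearity, $\cD$ is convex and contains $0$, and both $\cD$ and $g$ are
invariant under translations by $\cL$. Let $\Pi$ be the orthogonal projection onto
$\cL^\perp$, and $\cS=\cD\cap\cL^\perp=\Pi\cD$. With $A_\xi=A+Q\xi Q^*$ and
$C_\xi=Q\xi(\beta-\xi)Q^*$, consider the Riccati equation
\[
\cR_\xi(X)\equiv XBX-XA_\xi-A_\xi^*X-C_\xi=0
\]
for a real symmetric matrix $X$. Its largest solution, when there is one, is
denoted by $X_\xi$.

\begin{prop}\label{riccati}
Let {\bf (C)} hold.
\begin{enumerate}[(1)]
\item The set $\cD$ is open. On $\cD$, the solution $X_\xi$ exists and is smooth in
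$\xi$, the matrix $D_\xi=A_\xi-BX_\xi$ is stable, and
$g(\xi)=\frac12\tr(D_\xi-A)$. If $\xi=s\xi'+(1-s)\xi''\in\cD$ with $s\in[0,1]$ and
$\xi',\xi''\in\Xi$, and if $\cR_{\xi'}(X')=\cR_{\xi''}(X'')=0$, then
\begin{equation}\label{concave}
X_\xi\ge sX'+(1-s)X''.
\end{equation}
In particular $X_\xi$ is concave, and $g$ is smooth and convex, on $\cD$.

\item If $\xi\in\cD$, then $\beta-\xi\in\cD$, $g(\beta-\xi)=g(\xi)$ and
\begin{equation}\label{gap}
X_\xi+\theta X_{\beta-\xi}\theta
=\Big(\int_0^\infty\e^{sD_\xi}B\e^{sD_\xi^*}\dd s\Big)^{-1}.
\end{equation}
Moreover, $X_0=0$ and $\theta X_\beta\theta=M^{-1}$.

\item One has $\one\in\cL$, and $X_{\xi+\lambda\one}=X_\xi+\lambda$ whenever $X_\xi$
exists. If $\xi\in\cD_0$, then $\xi\in\cD$ and $X_\xi>0$. The set $\cS$ is bounded.

\item If $\xi\in\partial\cD$, then $\frac{\dd}{\dd s}g(s\xi)\to+\infty$ as
$s\uparrow1$, and $X_\xi$ exists.
\end{enumerate}
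\end{prop}

For $\xi\in\overline\cD$ put
\begin{gather*}
\Lambda_-(\xi)=-\min\spec(X_\xi+\theta X_\beta\theta),\qquad
\Lambda_+(\xi)=\min\spec(X_{\beta-\xi}),\\
N_\xi=(X_\xi+\theta X_\beta\theta)\oplus\theta X_{\beta-\xi}\theta ,
\end{gather*}
and let
\[
\cD_\infty=\{\xi\in\cD\,|\,\Lambda_-(\xi)<0<\Lambda_+(\xi)\}
=\{\xi\in\cD\,|\,N_\xi>0\}.
\]
By the proposition, $N_\xi$ is smooth and concave on $\cD$, the set $\cD_\infty$ is
open and contains $0$ and $\cD_0$, and
\begin{equation}\label{shift}
\Lambda_\pm(\xi+\lambda\one)=\Lambda_\pm(\xi)-\lambda .
\end{equation}
The next formula holds on all of $\cD$, whatever the sign of $N_\xi$.

\begin{prop}\label{kernel}
Let {\bf (C)} hold and $\xi\in\cD$. For $t>0$ there are numbers $c_{\xi,t}>0$ and
symmetric matrices $N_{\xi,t}$ such that, for every Borel function $f\ge0$ on
$\Gamma^2$,
\[
\EE_\mu\big[\e^{\langle\xi,\Phi(t)\rangle}f(x(0),x(t))\big]
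=c_{\xi,t}\,\e^{tg(\xi)}\int_{\Gamma^2}f(z)\,\e^{-\frac12z\cdot N_{\xi,t}z}\,\dd z .
\]
As $t\to\infty$, $N_{\xi,t}\to N_\xi$ and $c_{\xi,t}$ has a finite positive limit.
\end{prop}

\subsection{Joint fluctuations of fluxes and endpoints}

Set $\varphi_t=\Phi(t)/t$ and $z_t=(x(0),x(t))/\sqrt t$. When $z_t$ is pinned at
$z\in\Gamma^2$, Proposition~\ref{kernel} leads to the following cumulant generating
function and Legendre transform:
\[
e_z(\xi)=g(\xi)-\tfrac12z\cdot N_\xi z,\qquad
J(\varphi,z)=\sup_{\xi\in\cD}\big(\langle\xi,\varphi\rangle-e_z(\xi)\big).
\]
Since $e_z-g$ is convex, $e_z$ inherits the steepness of $g$.

\begin{theo}\label{joint}
Let {\bf (C)} hold. Under $\PP_\mu$, the pair $(\varphi_t,z_t)$ satisfies the LDP on
$\Xi\times\Gamma^2$ with speed $t$ and good rate function $J$.
\end{theo}

\subsection{A local Fluctuation Theorem}

As in~\cite{DHP}, let $\cS_\infty=\Pi\cD_\infty$ and\footnote{The definition of
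$\cF_0$ in~\cite{DHP} requires $\beta-\xi\in\cS_\infty$. Since
$\beta\notin\cL^\perp$, this has to be read modulo $\cL$.}
\begin{gather*}
I(\varphi)=\sup_{\xi\in\cS_\infty}\big(\langle\xi,\varphi\rangle-g(\xi)\big)
\qquad(\varphi\in\cL^\perp),\\
\cF=\nabla g(\cS_\infty),\qquad
\cF_0=\{\nabla g(\xi)\,|\,\xi\in\cS_\infty,\ \Pi(\beta-\xi)\in\cS_\infty\}.
\end{gather*}
For a Borel set $F\subset\cL^\perp$ and $0<\delta\le\infty$, put
\[
P_{t,\delta}(F)=\PP_\mu\big[\Pi\varphi_t\in F,\ |\varphi_t-\Pi\varphi_t|\le\delta\big].
\]
The statements of~\cite{DHP} concern $P_{t,\infty}$, the law of $\Pi\Phi(t)/t$.

\begin{theo}\label{local}
Let {\bf (C)} hold. Then $I$ is a finite, good rate function on $\cL^\perp$ with the
following properties.
\begin{enumerate}[(1)]
\item For every Borel set $F\subset\cL^\perp$ and every $0<\delta\le\infty$,
\[
\liminf_{t\to\infty}\frac1t\log P_{t,\delta}(F)\ge-\inf_{\dot F\cap\cF}I .
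\]
\item For every Borel set $F\subset\cL^\perp$,
\[
\lim_{\delta\downarrow0}\limsup_{t\to\infty}\frac1t\log P_{t,\delta}(F)
\le-\inf_{\bar F}I .
\]
\item The unconstrained bound
\begin{equation}\label{printed}
\limsup_{t\to\infty}\frac1t\log P_{t,\infty}(F)\le-\inf_{\bar F}I
\end{equation}
holds for all Borel sets $F\subset\cL^\perp$ if and only if
\begin{quote}
{\bf (P)} $\ \Lambda_-\le0\le\Lambda_+$ on $\cS_\infty$.
\end{quote}
\item One has $\nabla g(\cD_0)\subset\cF_0$, and every $\varphi\in\cF_0$ satisfies
\begin{equation}\label{FR}
I(-\varphi)=I(\varphi)-\langle\vartheta^{-1},\varphi\rangle .
\end{equation}
\end{enumerate}
\end{theo}

\subsection{A global Fluctuation Theorem}

The additional hypothesis of~\cite{DHP} is
\begin{quote}
{\bf (R)} $\ \Lambda_+-\Lambda_->0$ on the boundary $\partial\cS$ of $\cS$ in
$\cL^\perp$.
\end{quote}

\begin{theo}\label{global}
Let {\bf (C)} and {\bf (R)} hold. Then $\cS_\infty=\cS$, the FR~\eqref{FR} holds on
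all of $\cL^\perp$, and
\[
\liminf_{t\to\infty}\frac1t\log P_{t,\delta}(F)\ge-\inf_{\dot F}I
\]
for every Borel set $F\subset\cL^\perp$ and every $0<\delta\le\infty$. This matches
the upper bound of Theorem~\ref{local}~(2). The unconstrained family
$\Pi\Phi(t)/t$ satisfies the global LDP with rate function $I$ if and only if
{\bf (P)} holds.
\end{theo}

\noindent{\bf Remark.} Theorems~3.4 and~3.5 of~\cite{DHP} assert~\eqref{printed}
without {\bf (P)}. The cumulant generating function of $\Pi\Phi$ is the restriction
of that of $\Phi$ to $\cL^\perp$. The G\"artner--Ellis argument
of~\cite[Section~5.3]{DHP} therefore gives a supremum over the {\sl section}
$\cD_\infty\cap\cL^\perp$, while $I$ is a supremum over the {\sl projection}
$\Pi\cD_\infty$. Section~\ref{example} shows that {\bf (C)} and {\bf (R)} do not
imply {\bf (P)}.

\medskip\noindent{\bf Discussion.} 1. Theorem~\ref{local}~(2) corrects the
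statement while keeping $I$, $\cF$, $\cF_0$ and {\bf (R)}. It agrees with the stated
aim of~\cite{DHP}, which is to describe fluctuations compatible with the
conservation laws.

2. One can instead keep $\delta=\infty$ and redefine $\cS_\infty$ as
$\cD_\infty\cap\cL^\perp$. Then {\bf (P)} is automatic, and the proof of
Theorem~\ref{local} applies word for word, except for the inclusion
$\nabla g(\cD_0)\subset\cF_0$.

3. It is conjectured in~\cite{DHP} that {\bf (C)} alone implies a global LDP for
$\Pi\Phi(t)/t$ with rate function $I$. By Theorem~\ref{joint} and contraction, a
global LDP does hold. Its rate function is
$\inf\{J(\varphi+\eta,z)\,|\,\eta\in\cL,\,z\in\Gamma^2\}$, which differs from $I$ when
{\bf (P)} fails.

\section{An example}\label{example}

Take $\cI=\pI=\{1,2\}$ and
\[
\kappa^*\kappa=\begin{bmatrix}4&2\\2&4\end{bmatrix},\qquad
\gamma_1=\gamma_2=1,\qquad\vartheta=(T,1),\quad0<T<1 .
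\]
The matrix $A$ does not depend on $T$. Hence $M=TG_1+G_2$, where the contributions
$G_j\ge0$ of the two reservoirs do not depend on $T$, and $G_1+G_2=1$
by~\eqref{structure}. Since the oscillators are coupled, the second column of $Q$
alone satisfies {\bf (C)}. Thus $0<G_2\le M\le1$.

\medskip\noindent{\bf Condition (R) holds for all $T$.} Let $\xi^1=(\beta_1,0)$ and
$\xi^2=(0,\beta_2)=\beta-\xi^1$. These points lie in $\overline{\cD_0}$, and
$C_{\xi^j}=0$, so $X=0$ solves the Riccati equation there. The matrix $A_{\xi^j}$ is
$A$ with the sign of the $j$th friction reversed, and
\[
\det(A_{\xi^j}+\ii\omega)=(4-\omega^2+\ii\omega)(4-\omega^2-\ii\omega)-4
=(\omega^2-3)(\omega^2-4).
\]
By the factorization~\eqref{factor} below, $1-E_{\xi^j}(2)$ is singular, so
$\xi^j\in\partial\cD$. Consequently $\cL=\R\one$, and $\cS$ is the open interval
with endpoints $\Pi\xi^j=\xi^j-\frac12\beta_j\one$. Maximality gives
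$X_{\xi^j}\ge0$. With $M^{-1}\ge1$ and~\eqref{shift} we get
\[
\Lambda_+(\Pi\xi^j)\ge\tfrac12\beta_j,\qquad
\Lambda_-(\Pi\xi^j)\le\tfrac12\beta_j-1 .
\]
This proves {\bf (R)}. By~\eqref{concave}, it also proves {\bf (P)} when
$T\ge\frac12$. The mean entropy production rate $-\langle\beta,\nabla g(0)\rangle$ is
positive, as required in~\cite{DHP}: since $\beta\notin\cL$, the function
$s\mapsto g(s\beta)$ is strictly convex, and it vanishes at $0$ and $1$.

\medskip\noindent{\bf Condition (P) fails for small $T$.} The point
$\Pi\beta=\beta-\frac12(1+T^{-1})\one$ belongs to $\cS=\cS_\infty$, and
\[
\Lambda_-(\Pi\beta)=\tfrac12(1+T^{-1})-\min\spec(\theta M^{-1}\theta+M^{-1})
\ge\tfrac12(1+T^{-1})-2\|G_2^{-1}\| .
\]
This is positive for small $T$. By Theorem~\ref{local}~(3), the
bound~\eqref{printed} then fails, although all the hypotheses
of~\cite[Theorems~3.4 and~3.5]{DHP} are met.

\section{Proofs}\label{proofs}

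\subsection{Completing the square}

For $y\in\Gamma$ and $u\in\Xi$ define
\[
\ell_\xi(y,u)=|u|^2-2\langle\xi Q^*y,u\rangle+\langle Q^*y,\xi\beta Q^*y\rangle
=|u-\xi Q^*y|^2+y\cdot C_\xi y ,
\]
which is affine in $\xi$. Given $\xi\in\Xi$ and a symmetric $X$, set
$K=\xi Q^*-Q^*X$ and $D=A+QK=A_\xi-BX$. Writing
$Ay+Qu=A_\xi y+Q(u-\xi Q^*y)$, we find
\begin{equation}\label{square}
\ell_\xi(y,u)+2Xy\cdot(Ay+Qu)=|u-Ky|^2-y\cdot\cR_\xi(X)y .
\end{equation}

\noindent{\bf At a fixed frequency.} Extend both sides of~\eqref{square} to complex
vectors as Hermitian forms, and take $y=-(A+\ii\omega)^{-1}Qu$. Then
$Ay+Qu=-\ii\omega y$, so the second term on the left vanishes. For $X=\txi$ we have
$K=0$ and, by~\eqref{structure}, $\cR_\xi(\txi)=[\Omega,\txi]$. Hence
\begin{equation}\label{symbol}
\ell_\xi(y,u)=\langle u,(1-E_\xi(\omega))u\rangle .
\end{equation}
Taking instead any solution $X$ of $\cR_\xi(X)=0$, and setting
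$W(\omega)=1+K(A+\ii\omega)^{-1}Q$, we obtain
\begin{equation}\label{factor}
1-E_\xi(\omega)=W(\omega)^*W(\omega),\qquad
\det W(\omega)=\frac{\det(D+\ii\omega)}{\det(A+\ii\omega)} .
\end{equation}
Call the solution {\sl stabilizing} if $D$ is stable. In that case
\begin{equation}\label{trace}
\xi\in\cD\qquad\text{and}\qquad g(\xi)=\tfrac12\tr(D-A).
\end{equation}
Indeed $W(\omega)$ is invertible, and the formula follows by applying
\[
\lim_{R\to\infty}\int_{-R}^R\log\frac{|\lambda+\ii\omega|^2}{\omega^2}\,\dd\omega
=2\pi|\mathrm{Re}\,\lambda|
\]
to each eigenvalue $\lambda$ of $D$ and of $A$.

\medskip\noindent{\bf Along a controlled trajectory.} For $a\in\Gamma$ and
$u\in L^2(\R_+,\Xi)$, let $y$ solve $\dot y=Ay+Qu$ with $y(0)=a$. Since $A$ is
stable, $y$ and $\dot y$ are in $L^2$, $y(s)\to0$ as $s\to\infty$, and
$V_\xi(a,u)=\int_0^\infty\ell_\xi(y,u)\,\dd s$ is a bounded quadratic form in
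$(a,u)$. Integrating~\eqref{square} gives, for every symmetric $X$,
\begin{equation}\label{cost}
V_\xi(a,u)=a\cdot Xa+\int_0^\infty\big(|u-Ky|^2-y\cdot\cR_\xi(X)y\big)\,\dd s .
\end{equation}

\subsection{Proof of Proposition~\ref{riccati}}

{\bf (1)} Let $\xi\in\cD$. Since $E_\xi$ is continuous and vanishes at infinity,
$1-E_\xi(\omega)\ge c>0$ uniformly in $\omega$. Plancherel's theorem
and~\eqref{symbol} give $V_\xi(0,u)\ge c\|u\|^2$. Hence $V_\xi(a,\cdot)$ has a
unique minimizer, which is linear in $a$, and
\begin{equation}\label{min}
\min_uV_\xi(a,u)=a\cdot Xa
\end{equation}
defines a symmetric matrix $X$. For this $X$, the integral in~\eqref{cost} is always
non-negative, and it vanishes for minimizers. Use the control $u=Ky$ up to time
$\tau$, followed by the minimizer for the initial point $y(\tau)$. This gives
$\int_0^\tau y\cdot\cR_\xi(X)y\,\dd s\le0$. Dividing by $\tau$ and letting
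$\tau\downarrow0$, we get $\cR_\xi(X)\le0$. Both terms of the integrand
in~\eqref{cost} are thus non-negative, and both vanish for a minimizer. Hence
$a\cdot\cR_\xi(X)a=0$, and $y(s)=\e^{sD}a$ tends to $0$, for every $a$. So $X$ is a
stabilizing solution, and~\eqref{trace} applies.

By~\eqref{cost}, for any $\xi'\in\Xi$, a solution of $\cR_{\xi'}(X')=0$ satisfies
$a\cdot X'a\le V_{\xi'}(a,u)$ for all $u$. If it is stabilizing, the control $u=K'y$
gives equality. Thus a stabilizing solution is always the largest one, and
$X=X_\xi$. Since $V_\xi$ is affine in $\xi$, the same inequality and~\eqref{min}
give~\eqref{concave}.

For symmetric $Y$ one has
\begin{equation}\label{expand}
\cR_\xi(X_\xi-Y)=YD_\xi+D_\xi^*Y+YBY .
\end{equation}
The linear part is invertible because $D_\xi$ is stable. By the implicit function
theorem, $X_\xi$ extends to a smooth family of stabilizing solutions near $\xi$. So
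$\cD$ is open by~\eqref{trace}, and $X_\xi$ is smooth.

\medskip\noindent{\bf (2)} Let $Y$ be the right-hand side of~\eqref{gap}. It
satisfies the Lyapunov equation $D_\xi Y^{-1}+Y^{-1}D_\xi^*+B=0$, so~\eqref{expand}
vanishes. By~\eqref{structure}, $A_{\beta-\xi}=-\theta A_\xi\theta$, and $\theta$
commutes with $B$ and with $C_{\beta-\xi}=C_\xi$. Hence $X'=\theta(Y-X_\xi)\theta$
satisfies
\begin{align*}
\cR_{\beta-\xi}(X')&=\theta\,\cR_\xi(X_\xi-Y)\,\theta=0,\\
A_{\beta-\xi}-BX'&=-\theta(D_\xi+BY)\theta=\theta Y^{-1}D_\xi^*Y\theta .
\end{align*}
The last matrix is stable and has the same trace as $D_\xi$. By~\eqref{trace} and
Part~(1), $\beta-\xi\in\cD$, $g(\beta-\xi)=g(\xi)$ and $X'=X_{\beta-\xi}$. For
$\xi=0$ the solution $X=0$ is stabilizing, and~\eqref{gap} reads
$\theta X_\beta\theta=M^{-1}$.

\medskip\noindent{\bf (3)} By~\eqref{structure},
$\ell_{\xi+\lambda\one}(y,u)=\ell_\xi(y,u)-2\lambda\,y\cdot(Ay+Qu)$. Thus
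\eqref{symbol} gives $\one\in\cL$, and~\eqref{square} gives
$\cR_{\xi+\lambda\one}(X+\lambda)=\cR_\xi(X)$.

If $\xi\in\cD_0$, then $\ell_\xi(y,u)\ge0$, with strict inequality for $u\ne0$. So
$\xi\in\cD$ by~\eqref{symbol}, and $X_\xi\ge0$ by~\eqref{min}. Since $\cD_0$ is open,
$X_\xi=X_{\xi-\lambda\one}+\lambda>0$ for small $\lambda>0$.

If the relatively open convex set $\cS$ were unbounded, it would contain a ray
$\R_+\eta$ with $0\ne\eta\in\cL^\perp$. By Part~(2), both $\lambda E_\eta<1$ and
$E_\beta-\lambda E_\eta<1$ would hold for all $\lambda>0$. This forces
$E_\eta\equiv0$, that is $\eta\in\cL$, a contradiction.

\medskip\noindent{\bf (4)} For $\xi\in\partial\cD$, the ordered eigenvalues
$\lambda_j(\omega)$ of $E_\xi(\omega)$ are at most $1$, and the largest equals $1$ at
some $\omega_0$. For $0\le s<1$,
\[
\frac{\dd}{\dd s}g(s\xi)
=\int_\R\sum_j\frac{\lambda_j(\omega)}{1-s\lambda_j(\omega)}\,\frac{\dd\omega}{4\pi}.
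\]
The integrand increases with $s$ and is integrable at $s=0$. The $\lambda_j$ are
locally Lipschitz, so near $\omega_0$ its limit as $s\uparrow1$ is at least
$c|\omega-\omega_0|^{-1}-\dim\Xi$, with $c>0$. By monotone convergence the integral
tends to $+\infty$.

The existence of $X_\xi$ is needed only to give a meaning to {\bf (R)}. By
concavity, $X_{s\xi}/s$ is non-increasing in $s$. It is bounded below as
$s\uparrow1$, since $X_{s\xi}\ge-\theta X_{\beta-s\xi}\theta$ by~\eqref{gap}, and
$X_{\beta-s\xi}$ lies below its tangent at $s=0$. Its limit solves
$\cR_\xi(X)=0$. Any other solution $X'$ satisfies $sX'\le X_{s\xi}$
by~\eqref{concave}, so the limit is the largest one.\hfill$\square$

\subsection{Proof of Proposition~\ref{kernel}}

Take $X=X_\xi$, with the corresponding $K$ and $D$. Combine It\^o's formula
with~\eqref{heat}, with~\eqref{square} at $u=0$, and with $\tr(QK)=2g(\xi)$. The
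result is
\[
\dd\big(\langle\xi,\Phi\rangle-\tfrac12x\cdot Xx\big)
=g(\xi)\,\dd t+\langle Kx,\dd w\rangle-\tfrac12|Kx|^2\dd t .
\]
Thus, with $Z$ the stochastic exponential of $\int\langle Kx,\dd w\rangle$,
\[
\e^{\langle\xi,\Phi(t)\rangle}
=Z(t)\,\e^{tg(\xi)+\frac12x(t)\cdot Xx(t)-\frac12x(0)\cdot Xx(0)} .
\]
By Novikov's criterion~\cite[Corollary~3.5.14]{KS}, $Z$ is a martingale if, for some
$h>0$, $\EE_\mu\exp\big(\frac12\int_{nh}^{(n+1)h}|Kx|^2\dd s\big)$ is finite for all
$n\ge0$. By Jensen's inequality and stationarity this expectation is at most
$\int\e^{h|Kx|^2/2}\mu(\dd x)$, which is finite for small $h$.

By Girsanov's theorem~\cite[Theorem~3.5.1]{KS}, $w-\int Kx\,\dd s$ is a Wiener
process on $[0,t]$ under $Z(t)\PP_\mu$. Under this law $x(0)$ is distributed
according to $\mu$ and the drift is $Dx$. So, given $x(0)=a$, the vector $x(t)$ is
Gaussian with mean $\e^{tD}a$ and covariance
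$M_t=\int_0^t\e^{sD}B\e^{sD^*}\dd s>0$. This proves the formula, with
$c_{\xi,t}=\det(4\pi^2MM_t)^{-1/2}$ and, for $z=(a,b)$,
\[
z\cdot N_{\xi,t}z=a\cdot(X+M^{-1})a-b\cdot Xb+|M_t^{-1/2}(b-\e^{tD}a)|^2 .
\]
Finally $\e^{tD}\to0$, and $M_t^{-1}-X\to\theta X_{\beta-\xi}\theta$
by~\eqref{gap}.\hfill$\square$

\subsection{Proof of Theorem~\ref{joint}}

The function $J$ is lower semicontinuous, and
$J(\varphi,z)\ge-e_z(0)=\frac12z\cdot N_0z\ge0$. For an exponentially tight family,
the upper bound on compact sets and the lower bound on open sets imply the full LDP
and the goodness of the rate function~\cite[Lemma~1.2.18]{DZ}. We check these three
properties. After rescaling, Proposition~\ref{kernel} states that for $\xi\in\cD$ and
Borel $U\subset\Gamma^2$,
\begin{equation}\label{scaled}
\EE_\mu\big[\e^{t\langle\xi,\varphi_t\rangle};\,z_t\in U\big]
=\e^{tg(\xi)+o(t)}\int_U\e^{-\frac t2z\cdot N_{\xi,t}z}\,\dd z ,
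\end{equation}
where the term $o(t)$ does not depend on $U$.

\medskip\noindent{\bf Exponential tightness.} For $\xi$ near $0$ we have $N_\xi>0$,
so~\eqref{scaled} with $U=\Gamma^2$ equals $\e^{tg(\xi)+o(t)}$. By Chebyshev's
inequality $\varphi_t$ is exponentially tight. So is $z_t$, because $x(0)$ and
$x(t)$ both have the Gaussian law $\mu$.

\medskip\noindent{\bf Upper bound.} For fixed $(\varphi,z)$ and $\xi\in\cD$,
Chebyshev's inequality and~\eqref{scaled} give
\[
\limsup_{t\to\infty}\frac1t\log\PP_\mu\big[|\varphi_t-\varphi|<r,\ |z_t-z|<r\big]
\le e_z(\xi)-\langle\xi,\varphi\rangle+O(r).
\]
The limit of the left-hand side as $r\downarrow0$ is therefore at most
$-J(\varphi,z)$. A finite covering gives the bound on compact sets.

\medskip\noindent{\bf Lower bound.} Let $O$ be an open set containing a point
$(\varphi,z)$ with $j=J(\varphi,z)<\infty$. We first choose the tilt. For
$\varepsilon>0$, the concave function
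\[
\psi(\eta)=\langle\eta,\varphi\rangle-e_z(\eta)-\varepsilon|\eta|^2
\qquad(\eta\in\cD)
\]
satisfies $\psi(0)\ge0$ and $\psi(\eta)\le j-\varepsilon|\eta|^2$. So it has a
maximizing sequence converging to some $\xi\in\overline\cD$ with
$\varepsilon|\xi|^2\le j$. Concavity and continuity on $\cD$ give
$\psi(s\xi)\ge s\sup\psi+(1-s)\psi(0)$ for $0\le s<1$. The concave function
$s\mapsto\psi(s\xi)$ thus tends to its supremum as $s\uparrow1$, and so it is
non-decreasing. If $\xi$ were in $\partial\cD$, its derivative would tend to
$-\infty$, by Proposition~\ref{riccati}~(4) and the concavity of $\psi+g$. Hence
$\xi\in\cD$ and $\nabla\psi(\xi)=0$. The point
$\varphi'=\nabla e_z(\xi)=\varphi-2\varepsilon\xi$ satisfies
\[
|\varphi'-\varphi|\le2\sqrt{\varepsilon j},\qquad
\langle\xi,\varphi'\rangle-e_z(\xi)\le j .
\]
Fix $\varepsilon$ so small that $(\varphi',z)\in O$.

We now pin the endpoints. Let $U_t$ be the ball of radius $1/t$ around $z$. Its
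volume is $\e^{o(t)}$, so~\eqref{scaled} gives
\[
\EE_\mu\big[\e^{t\langle\eta,\varphi_t\rangle};\,z_t\in U_t\big]=\e^{te_z(\eta)+o(t)}
\qquad\text{for every }\eta\in\cD .
\]
Let $\QQ_t$ be the probability measure proportional to
$\e^{t\langle\xi,\varphi_t\rangle}1_{\{z_t\in U_t\}}\PP_\mu$. For a unit vector $v$,
$r>0$ and small $h>0$, Chebyshev's inequality gives
\[
\limsup_{t\to\infty}\frac1t\log\QQ_t\big[\langle v,\varphi_t-\varphi'\rangle\ge r\big]
\le e_z(\xi+hv)-e_z(\xi)-h\langle v,\varphi'\rangle-hr<0 .
\]
Hence $\varphi_t\to\varphi'$ in $\QQ_t$-probability. For small $r$ and large $t$,
\[
\PP_\mu[(\varphi_t,z_t)\in O]
\ge\e^{t(e_z(\xi)-\langle\xi,\varphi'\rangle-r|\xi|)+o(t)}\,
\QQ_t\big[|\varphi_t-\varphi'|<r\big]
\ge\e^{-t(j+r|\xi|)+o(t)} .
\]
Let $t\to\infty$ and then $r\downarrow0$.\hfill$\square$

\subsection{Proof of Theorem~\ref{local}}

The set $\cS_\infty$ is a bounded neighborhood of $0$ in $\cL^\perp$, and
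$g(\xi)\ge\langle\xi,\nabla g(0)\rangle$ with $g(0)=0$. So $I$ is non-negative,
finite and convex, hence continuous, and its level sets are compact. For
$\varphi\in\cL^\perp$, the quantity $\langle\xi,\varphi\rangle-g(\xi)$ depends only on
$\Pi\xi$, and $N_\xi>0$ on $\cD_\infty$. Therefore
\begin{equation}\label{compare}
I(\varphi)\le J(\varphi,z)\ \text{ on }\cL^\perp\times\Gamma^2,\qquad
I(\varphi)=J(\varphi,0)\ \text{ on }\cF .
\end{equation}
The equality holds because, for $\varphi=\nabla g(\xi)$, the supremum defining
$J(\varphi,0)$ is attained at $\xi$.

\medskip\noindent{\bf (1)} The set of pairs $(\varphi_t,z_t)$ counted by
$P_{t,\delta}(F)$ is a neighborhood of $\dot F\times\{0\}$. By Theorem~\ref{joint},
\begin{equation}\label{lower}
\liminf_{t\to\infty}\frac1t\log P_{t,\delta}(F)\ge-\inf_{\varphi\in\dot F}J(\varphi,0),
\end{equation}
and~\eqref{compare} applies.

\medskip\noindent{\bf (2)} Apply Theorem~\ref{joint} to the closed sets
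$\{(\varphi,z)\,|\,\Pi\varphi\in\bar F,\ |\varphi-\Pi\varphi|\le\delta\}$. As
$\delta\downarrow0$ they decrease to $\bar F\times\Gamma^2$. Since $J$ has compact
level sets, its infima over them increase to its infimum over
$\bar F\times\Gamma^2$. By~\eqref{compare}, this is at least $\inf_{\bar F}I$.

\medskip\noindent{\bf (3)} By Theorem~\ref{joint}, \eqref{printed} holds for all $F$
if and only if $I(\Pi\varphi)\le J(\varphi,z)$ on $\Xi\times\Gamma^2$. (For the
necessity, let $F$ be a ball shrinking to $\Pi\varphi$.) This inequality means that
\[
\langle\xi,\varphi\rangle-J(\varphi,z)\le g(\xi)
\qquad(\xi\in\cS_\infty,\ \varphi\in\Xi,\ z\in\Gamma^2).
\]
The maximum of the left-hand side over $\varphi$ is $e_z(\xi)$, attained at
$\varphi=\nabla e_z(\xi)$. So the condition is $N_\xi\ge0$ on $\cS_\infty$, which is
{\bf (P)}.

\medskip\noindent{\bf (4)} The substitution $\xi\mapsto\beta-\xi$ in the definition
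of $J$ gives
\begin{equation}\label{symmetry}
J(-\varphi,0)=J(\varphi,0)-\langle\beta,\varphi\rangle .
\end{equation}
Since $\nabla g(\beta-\xi)=-\nabla g(\xi)$, both $\varphi$ and $-\varphi$ lie in $\cF$
when $\varphi\in\cF_0$. So~\eqref{FR} follows from~\eqref{compare}. The inclusion
follows from $\beta-\cD_0=\cD_0\subset\cD_\infty$.\hfill$\square$

\subsection{Proof of Theorem~\ref{global}}

The case $\cL^\perp=\{0\}$ is trivial. Otherwise, since $\cS$ is bounded, each
$\xi\in\cS$ is a convex combination of two points of $\partial\cS$. Apply
\eqref{concave} at $\xi$ and at $\beta-\xi$. The smallest eigenvalue of a symmetric
matrix is monotone and concave, so {\bf (R)} gives $\Lambda_-(\xi)<\Lambda_+(\xi)$.
For $\lambda$ strictly between these numbers, \eqref{shift} shows that
$\xi+\lambda\one\in\cD_\infty$. Hence $\cS_\infty=\cS$, and $I=J(\cdot,0)$ on all of
$\cL^\perp$. The assertions now follow from~\eqref{symmetry}, \eqref{lower} and
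Theorem~\ref{local}~(3).\hfill$\square$

\begin{thebibliography}{CJPS}

\bibitem[BR]{BR} B.~Bercu and A.~Richou: Large deviations and concentration
inequalities for the Ornstein--Uhlenbeck process without tears. arXiv:1602.02092.

\bibitem[BT]{BT} J.~du Buisson and H.~Touchette: Dynamical large deviations of
linear diffusions. arXiv:2212.12022.

\bibitem[CJPS]{CJPS} N.~Cuneo, V.~Jak\v si\'c, C.-A.~Pillet and A.~Shirikyan: What
is a Fluctuation Theorem? arXiv:2602.11768.

\bibitem[DHP]{DHP} M.~Damak, M.~Hammami and C.-A.~Pillet: A detailed fluctuation
theorem for heat fluxes in harmonic networks out of thermal equilibrium.
arXiv:1905.03536.

\bibitem[DZ]{DZ} A.~Dembo and O.~Zeitouni: {\sl Large Deviations Techniques and
Applications.} Second edition, Springer, 1998.

\bibitem[Fa]{Fa} J.~Farago: Injected power fluctuations in Langevin equation.
J.~Stat. Phys. {\bf 107} (2002), 781--803.

\bibitem[GC]{GC} G.~Gallavotti and E.~G.~D.~Cohen: Dynamical ensembles in
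nonequilibrium statistical mechanics. Phys. Rev. Lett. {\bf 74} (1995), 2694--2697.

\bibitem[Ge]{Ge} H.~Ge: A full large-deviation principle for entropy production of
diffusion processes on $\R^d$. arXiv:2612.06970.

\bibitem[JPS]{JPS} V.~Jak\v si\'c, C.-A.~Pillet and A.~Shirikyan: Entropic
fluctuations in thermally driven harmonic networks. arXiv:1606.01498.

\bibitem[KS]{KS} I.~Karatzas and S.~E.~Shreve: {\sl Brownian Motion and Stochastic
Calculus.} Second edition, Springer, 1991.

\bibitem[KSD]{KSD} A.~Kundu, S.~Sabhapandit and A.~Dhar: Large deviations of heat
flow in harmonic chains. arXiv:1101.3669.

\bibitem[LR]{LR} P.~Lancaster and L.~Rodman: {\sl Algebraic Riccati Equations.}
Oxford University Press, 1995.

\bibitem[PRV]{PRV} A.~Puglisi, L.~Rondoni and A.~Vulpiani: Relevance of initial and
final conditions for the fluctuation relation in Markov processes. J.~Stat. Mech.
(2006), P08010.

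\bibitem[SD]{SD} K.~Saito and A.~Dhar: Generating function formula of heat transfer
in harmonic networks. arXiv:1012.0622.

\bibitem[Wi]{Wi} J.~C.~Willems: Least squares stationary optimal control and the
algebraic Riccati equation. IEEE Trans. Automat. Control {\bf 16} (1971), 621--634.

\bibitem[Ya]{Ya} V.~A.~Yakubovich: A frequency theorem for the case in which the
state and control spaces are Hilbert spaces, with an application to some problems
in the synthesis of optimal controls.~I. Siberian Math.~J. {\bf 15} (1974),
457--476.

\bibitem[ZS]{ZS} M.~Zamparo and M.~Semeraro: Large deviations for quadratic
functionals of stable Gauss--Markov chains and entropy production.
arXiv:2204.08059.

\bibitem[ZC]{ZC} R.~van Zon and E.~G.~D.~Cohen: Extension of the fluctuation
theorem. Phys. Rev. Lett. {\bf 91} (2003), 110601.

\end{thebibliography}
\end{document}
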